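\documentclass{article}
\usepackage{amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\epr}{\hfill$\diamondsuit$\smallskip}
\newcommand{\pr}{\textit{Proof}. }
\newcommand{\B}{\mathcal{B}}
\title{Graded polynomial identities of finite dimensional Jordan algebras in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group. We prove that the graded identities of every $G$-graded Jordan algebra of dimension $d$ over an infinite field have a finite basis, provided the characteristic is 0 or exceeds a bound depending only on $d$ and $G$. The basis can be chosen multilinear and of bounded degree. For an algebra defined over $\mathbb{Z}[1/2]$ a single basis serves in characteristic 0 and in all but finitely many positive characteristics. This applies to the ordinary identities of the symmetric matrices of any order and of the Albert algebra. We also obtain the Specht property for all finite dimensional $G$-graded Jordan algebras in characteristic 0. For Lie algebras we show that no such bound on the degrees exists.
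\end{abstract}

\section*{Introduction}
The first question about the identities of an algebra is whether they follow from finitely many of them. For finite dimensional Jordan algebras the answer is known to be positive in two situations. In characteristic 0 it is given by the theorem of Vais and Zelmanov \cite{vz}, the Jordan counterpart of Kemer's theory \cite{kemer}. Over a finite field it was given by Medvedev \cite{medvedev}.

Over infinite fields of positive characteristic the known results concern particular algebras. Vasilovsky \cite{vas} treated the Jordan algebras of a nondegenerate bilinear form. Koshlukov and Silva \cite{ks} found bases of the $\mathbb{Z}_2$-graded identities of the symmetric matrices of order two. Their bases are finite, multilinear, and the same in every characteristic other than 2. We know of no finite basis theorem over such fields for the identities of the symmetric matrices of order $n\ge 3$, or of the Albert algebra. Positive characteristic does create real obstacles. There are varieties of associative algebras \cite{belov}, and finite dimensional Lie algebras (Vaughan-Lee, Drensky; see \cite{drensky}), without a finite basis. The positive theorem of Belov, proved in detail in \cite{brv}, concerns associative identities in a bounded number of variables.

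Graded identities of associative algebras are finitely based in characteristic 0 \cite{akb}, and so are those of finite associative algebras \cite{bmd}; here the grading group is finite. For graded Jordan algebras the Specht property has been studied one algebra at a time, even in characteristic 0, see for example \cite{ds} and \cite{cms}.

We show that the three features of the bases in \cite{ks} are present for every finite dimensional Jordan algebra graded by a finite group $G$, once finitely many primes are excluded. Our main result, Theorem~\ref{main}, states that \textsl{for every $d$ there are $p_0$ and $n_0$ such that the graded identities of any $G$-graded Jordan algebra of dimension $d$, over an infinite field of characteristic $0$ or $p>p_0$, follow from its multilinear graded identities of degree at most $n_0$}. Theorem~\ref{generic} says that a basis can be carried from characteristic 0 to almost all characteristics. Theorem~\ref{specht} gives the graded Specht property in characteristic 0. We do not compute $p_0$ and $n_0$, and we do not decide the finite basis problem at the excluded primes.

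The proof has two parts. In Section 2 we cut the relatively free algebra, in characteristic 0, into finitely many layers which are modules over rings of traces. The plan of this part is Kemer's (see \cite{kemer} and the exposition \cite{akk}), and the absorption of traces by alternating polynomials goes back to Razmyslov. In Section 3 we show that a layer can be reduced modulo a large prime for all numbers of variables simultaneously. Noetherianity up to linear changes of the variables fails in general in positive characteristic \cite{ganapathy}, so we use straightening of products of minors instead. The filtration involved is that of Popov and Grosshans \cite{grosshans}; for a fixed group it was studied over a base ring by van der Kallen \cite{vdk}.

\section{Preliminaries}
We fix a finite group $G$, possibly trivial, and \textsl{graded} means $G$-graded. Jordan algebras need not have a unit. The letter $D$ denotes a noetherian domain of characteristic 0 containing $1/2$, and $Q$ is its field of fractions. The letter $K$ denotes an infinite field equipped with a homomorphism $D\to K$. Subscripts indicate the ring of scalars. To \textsl{shrink} $D$ is to replace it by $D[1/a]$ for some $a\ne 0$.

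Let $F=F_D$ be the free nonassociative algebra without unit on the variables $x_i^g$, $i\ge 1$, $g\in G$, with its natural grading. Put $x_i=\sum_g x_i^g$. A graded homomorphism from $F$ is given by an arbitrary choice of the images of the $x_i$. The degree of a monomial in $x_i$ is its total degree in all the $x_i^g$. The words \textsl{multilinear}, \textsl{multidegree} and \textsl{alternating} refer to the $x_i$. A \textsl{substitution} is a graded endomorphism of $F$. It is \textsl{linear} if it has the form $x_i\mapsto\sum_j a_{ij}x_j$. The images of an element under substitutions are its \textsl{instances}. A \textsl{T-ideal} is a graded ideal closed under substitutions, and $T(A)$ is the T-ideal of the graded identities of $A$. A finite basis of $T(A)$ clearly gives one in the free graded Jordan algebra.

A \textsl{free T-module} $\Phi$ is a finite direct sum of tensor powers $F^{\otimes k}$, $k\ge 0$, with substitutions acting on all factors. Its \textsl{generators} are the elements $x_1\otimes\cdots\otimes x_k$. For a set $Z$ of multilinear elements of $\Phi$ we write $\langle Z\rangle$ for the span of their instances, and we call $\Phi/\langle Z\rangle$ a \textsl{T-module}. This construction commutes with change of scalars. The tensor product of two free T-modules is free. A multilinear element $v(x_1,\ldots,x_k)$ of a T-module defines a map $u_1\otimes\cdots\otimes u_k\mapsto v(u_1,\ldots,u_k)$ on $F^{\otimes k}$ which commutes with substitutions. Over $Q$, a subspace closed under substitutions is spanned in each degree by instances of its multilinear elements of that degree.

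Up to renaming the variables, a T-module has finitely many multihomogeneous components of degree at most $n$, and each is finitely generated over $D$. So after shrinking $D$ it has no torsion in these degrees. Likewise an inclusion between two multihomogeneous submodules, closed under renaming, which holds over $Q$ will hold in degrees at most $n$ after shrinking. We use this repeatedly.

For a multigraded module $M$, let $M(r)$ be the sum of the components involving only $x_1,\ldots,x_r$. Over $Q$ the linear substitutions split a T-module into irreducible modules indexed by partitions. We say that $M$ has \textsl{height} at most $r$ if all these partitions have at most $r$ parts. Then $M'(r)\ne 0$ for every nonzero subquotient $M'$ of $M$.

We need generic freeness in the following form.

\begin{lemma}[\cite{hr}, Lemma 8.1]
\label{hr}
Let $R\subseteq R'$ be finitely generated commutative associative $D$-algebras, let $P$ be a finitely generated $R'$-module, and let $H$ be a finitely generated $R$-submodule of $P$. After shrinking $D$ the module $P/H$ is free over $D$. In particular $H\otimes K\to P\otimes K$ is then injective for every $K$.
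\end{lemma}

Let $B$ be a finite dimensional graded Jordan algebra over an algebraically closed field $L$ of characteristic 0. Let $N$ be its radical and $\ell_b$ the operator of multiplication by $b$. We use these classical facts \cite{jacobson}, \cite[Chapter IV]{schafer}. The radical is the kernel of the form $\operatorname{tr}\ell_{ab}$, and it has a semisimple complementary subalgebra. The operators $\ell_b$, $b\in N$, generate a nilpotent ideal of the multiplication algebra, and $\ell_b$ is nilpotent for every nilpotent $b$. For an idempotent $e$ the operator $\ell_e$ is diagonalizable with eigenvalues among $0$, $1/2$, $1$. Its eigenspaces for 0 and 1 are subalgebras with zero product. The operators of orthogonal idempotents commute.

\begin{lemma}
\label{structure}
{\rm(a)} The ideal $N$ is graded, and every product with sufficiently many factors in $N$ is zero.

{\rm(b)} We have $B=S\oplus N$, where the graded subalgebra $S$ is a direct sum of graded simple algebras $S_1,\ldots,S_q$. The unit $e_i$ of $S_i$ lies in the neutral component.
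\end{lemma}

\pr
(a) The trace of $\ell_b$ vanishes on the nonneutral components, so $N$ is graded. Suppose a product has at least $2^c$ factors in $N$. Write it as $\ell_u v$, where $v$ contains at least half of these factors, and repeat with $v$. At least $c$ of the resulting operators $\ell_u$ have $u\in N$. Hence the product is zero for large $c$.

(b) Let $N_k$ be spanned by the products with at least $k$ factors in $N$. These are graded ideals and $N_k^2\subseteq N_{k+1}$. Lifting a complement along this chain, we may assume $N^2=0$. Take a splitting homomorphism $\sigma\colon B/N\to B$ and write $\sigma=\sigma_0+\delta$, with $\sigma_0$ its degree preserving part. Then $\delta$ takes values in $N$. For $u$, $v$ of degrees $g$, $h$, the component of degree $gh$ in $\sigma(uv)=\sigma(u)\sigma(v)$ reads $\sigma_0(uv)=\sigma_0(u)\sigma_0(v)$. Let $S$ be the image of $\sigma_0$. A minimal graded ideal of $S$ is a unital direct summand, and its annihilator is a graded complement. Finally, the unit of a graded algebra is of neutral degree.
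\epr

The \textsl{type} of $B\ne 0$ is the pair $(m,s)$, where $m=\dim S$ and $s$ is the largest number of factors from $N$ in a nonzero product. Types are ordered lexicographically.

\section{Alternating polynomials and traces}
From now on $A$ is a graded Jordan $D$-algebra whose components are free of finite rank. We shall construct auxiliary algebras in characteristic 0, and we must know that their reductions satisfy the identities of the reductions of $A$.

Call a graded $D$-algebra $H$ \textsl{admissible} if $H\otimes_D K$ satisfies $T(A_K)$ for every $K$. Quotients and finite products of admissible algebras are admissible. Since $K$ is infinite, so are their tensor products with commutative associative $D$-algebras.

A graded Jordan algebra $B$, finite dimensional over a field $L\supseteq Q$, is \textsl{subordinate} if, for some finitely generated $D$-subalgebra $E\subseteq L$, the $E$-span $B_E$ of a homogeneous basis is an admissible subalgebra. The ring $E$ may always be enlarged, so the choice of the basis does not matter. The algebra $A_Q$ is subordinate. The property is preserved by field extensions and by tensoring with a finite dimensional commutative associative $L$-algebra. It also passes to graded subalgebras, because a basis of the subalgebra extends to a basis of $B$.

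A \textsl{family} is a finite set $\B$ of nonzero subordinate algebras, each over its own algebraically closed field. We write $T(\B)$ for the ideal of their common identities in $F_Q$.

An \textsl{$(m,s,\mu)$-polynomial} is a multilinear polynomial that alternates in each of $s$ sets of $m+1$ variables and in each of $\mu$ sets of $m$ variables, all these sets being disjoint. The instances of such polynomials span a T-ideal $W(m,s,\mu)$ of $F_Q$. For $b\in B$ let $\tau(b)$ be twice the trace of $\ell_b$ on $B/N$.

\begin{lemma}
\label{absorb}
Let $f$ be an $(m,s,\mu)$-polynomial, and let $B$ have type $(m',s')$ with $s'<\mu$.

{\rm(a)} If $(m',s')<(m,s)$ then $f$ is an identity of $B$.

{\rm(b)} If $(m',s')\le (m,s)$ and $y_1,\ldots,y_m$ is one of the $\mu$ smaller sets, then $B$ satisfies $\tau(z)f=2\sum_{k=1}^m f|_{y_k\mapsto zy_k}$.
\end{lemma}

\pr
Evaluate $f$ on the union of a basis of $S$ and a basis of $N$. In a nonzero evaluation, every alternating set of more than $m'$ variables receives an element of $N$. This proves (a), and also (b) when the types differ. If the types are equal, the larger sets take $s$ elements of $N$. So $f$ vanishes as soon as some $y_k$ lies in $N$. As a function of $y_1,\ldots,y_m$ it is therefore alternating on the $m$-dimensional space $B/N$. Now (b) is the formula for the action of $\ell_z$ as a derivation on the top exterior power.
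\epr

Given $B$ of type $(m,s)$, consider the subalgebras $N\oplus\bigoplus_{j\ne i}S_j$, $1\le i\le q$. If $s\ge 1$, consider also the subalgebra
\[
S\oplus \bigl(N\otimes \varepsilon L[\varepsilon]/(\varepsilon^s)\bigr)\subseteq B\otimes L[\varepsilon]/(\varepsilon^s).
\]
We call the nonzero algebras in this list the \textsl{descendants} of $B$. They satisfy the identities of $B$, and their types $(m',s')$ satisfy $(m',s')<(m,s)$ and $s'\le s$. They are subordinate if $B$ is.

The next lemma is a graded Jordan version of Kemer's second lemma. It is here that the Peirce decomposition is essential.

\begin{lemma}
\label{link}
Let $B$ have type $(m,s)$. Let $f$ be a multilinear polynomial which is an identity of all descendants of $B$ but not of $B$. For every $\mu$, the T-ideal generated by $f$ contains an $(m,s,\mu)$-polynomial that is not an identity of $B$.
\end{lemma}

\pr
The polynomial $f$ vanishes on every tuple from $S\cup N$ with fewer than $s$ entries in $N$. To see this multiply these entries by $\varepsilon$. Choose $b_1,\ldots,b_n$ with $f(b_1,\ldots,b_n)\ne 0$, each lying in some $S_i$ or in a common eigenspace of the $\ell_{e_i}$ on $N$. Exactly $s$ of them lie in $N$, say $b_1,\ldots,b_s$, and every $S_i$ contains one of the others. For $\alpha\le s$ let $\pi_\alpha$ be the projection of $B$ onto the common eigenspace containing $b_\alpha$. It is a polynomial in the $\ell_{e_i}$.

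Fix $i$. If $e_ib_\alpha=b_\alpha/2$ for some $\alpha$, choose one such index $\alpha(i)$. Then $\alpha(i)\le s$ and $\pi_{\alpha(i)}(S)=0$. If there is no such index, all the $b_\alpha$ lie in the eigenspaces of $\ell_{e_i}$ for 0 and 1. These are graded subalgebras with zero product, and some $b_\alpha$ lies in $S_i$. Hence all the $b_\alpha$ lie in the second eigenspace, and so does $f(b_1,\ldots,b_n)$.

Take a basis $u_1,\ldots,u_m$ of $S$ with $u_k\in S_{i(k)}$. Consider the algebra of operators on $B$ generated by the $\ell_u$, $u\in S$, and by the projections onto the homogeneous components. The $S_i$ are pairwise nonisomorphic irreducible modules over it. By the density theorem it contains operators $\rho_k$ with $\rho_k(u_l)=\delta_{kl}e_{i(k)}$.

Introduce variables $z_1,\ldots,z_s$ and $y_{\beta k}$, where $1\le\beta\le s+\mu$ and $1\le k\le m$. Let $\Theta_i$ be the product, in any order, of the multiplications by $\rho_k(y_{\beta k})$, over all $\beta$ and all $k$ with $i(k)=i$. Start with
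\[
f(\pi_1(z_1),\ldots,\pi_s(z_s),b_{s+1},\ldots,b_n).
\]
For each $i$ apply $\Theta_i$ to the argument number $\alpha(i)$, or to the whole expression if $\alpha(i)$ is not defined. Call the result $h$. At $z_\alpha=b_\alpha$, $y_{\beta k}=u_k$ its value is a nonzero multiple of $f(b_1,\ldots,b_n)$.

Now permute these values nontrivially within the sets $\{z_\beta,y_{\beta 1},\ldots,y_{\beta m}\}$, $\beta\le s$, and $\{y_{\beta 1},\ldots,y_{\beta m}\}$, $\beta>s$. We claim that $h$ becomes zero. If some $z_{\alpha(i)}$ receives a value in $S$, then $\pi_{\alpha(i)}$ kills it. If this does not happen but another $z_\alpha$ receives a value in $S$, then the arguments of $f$ lie in $S\cup N$, and fewer than $s$ of them lie outside $S$. In the remaining case some $y_{\beta k}$ receives $u_l$ with $l\ne k$, and $\rho_k$ kills it.

So the alternation of $h$ over these sets does not vanish on $B$. Expand $\pi_\alpha$ and $\rho_k$ into monomials and keep one term whose alternation does not vanish. Replace each constant from $B$ in it by a new variable. The alternation of the resulting consequence of $f$ is the required polynomial.
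\epr

An algebra of type $(m,s)$ is \textsl{basic} if none of the ideals $W(m,s,\mu)$ vanishes on it. A family is basic if its members are.

\begin{corollary}
\label{basic}
{\rm(a)} For every family $\B$ there is a basic family $\B'$ with $T(\B')=T(\B)$.

{\rm(b)} A basic algebra on which $W(m,s,\mu)$ vanishes has type less than $(m,s)$.
\end{corollary}

\pr
By Lemma~\ref{link}, the identities of a nonbasic algebra are the common identities of its descendants. Induction on the type gives (a). For (b) note that $W(m',s',s+\mu)\subseteq W(m,s,\mu)$ whenever $(m',s')\ge (m,s)$.
\epr

For the rest of the section let $\B=\{B_j\}$ be a nonempty family, with $B_j$ defined over $L_j$. Put $T=T(\B)$. Let $(m,s)$ be the largest type and $r$ the largest dimension of its members. Call $\mu$ \textsl{large} if it exceeds the second entries of all their types.

Let $L_j[\xi]$ be the ring of polynomial functions of a sequence of elements of $B_j$. Evaluation on generic elements embeds $F_Q/T$ in $\prod_j B_j\otimes L_j[\xi]$. For $u\in F_Q$ the traces of these values form an element $\tau(u)$ of $\prod_j L_j[\xi]$. Let $R$ be the unital $Q$-algebra generated by all $\tau(u)$, and let $R^+$ be its part of positive degree. Put
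\[
H=R\cdot (F_Q/T)\subseteq \prod_j B_j\otimes L_j[\xi].
\]
Substitutions act on $R$ and $H$ by composition of functions. Both have height at most $r$, by the Cauchy formula for $L_j[\xi]$.

\begin{lemma}
\label{traces}
{\rm(a)} The algebra $R$ is spanned by the products $\tau(u_1)\cdots\tau(u_k)$ with $0\le k\le 2m$.

{\rm(b)} The algebra $R(r)$ is finitely generated, and $H(r)$ is a finitely generated $R(r)$-module.
\end{lemma}

\pr
Let $b\in B_j$. Modulo the radical write $b=\sum\lambda_i c_i+w$, where the $c_i$ are nonzero orthogonal idempotents with sum 1, the element $w$ is nilpotent, and all of them lie in $L_j[b]$. Then $\tau(b^k)=\sum\tau(c_i)\lambda_i^k$. The $\tau(c_i)$ are positive integers with sum at most $2m$. So the $\tau(b^k)$, $k\ge 1$, are the power sums of $2m$ scalars, among which every $\lambda_i$ occurs. Let $\sigma_k(b)$ be the elementary symmetric functions of these scalars. They are universal polynomials in the $\tau(b^k)$ with rational coefficients.

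We have $\sigma_{2m+1}(b)=0$. The linearization of this relation expresses a product of $2m+1$ traces through shorter products. This proves (a).

The element $b^{2m+1}-\sigma_1(b)b^{2m}+\cdots+\sigma_{2m}(b)b$ is nilpotent, so its $(r+1)$-st power is zero. Hence $H(r)/R^+(r)H(r)$, which is a quotient of $(F_Q/T)(r)$, is a finitely generated Jordan nil algebra of bounded index. Such an algebra is nilpotent by Zelmanov's theorem \cite{zelmanov}. So every $u\in F_Q(r)$ of large degree has its image in $R^+(r)H(r)$, and then $\tau(u)\in R^+(r)^2$. Induction on the degree gives (b).
\epr

\begin{lemma}
\label{represent}
Let $I\supseteq T$ be a T-ideal of $F_Q$ such that $M=I/T$ is an $R$-submodule of $H$. Then $I=T(\B')$ for some basic family $\B'$.
\end{lemma}

\pr
The space $M(r)$ is a graded ideal of $H(r)$. By Lemma~\ref{traces} and primary decomposition, $\bar H=H(r)/M(r)$ embeds in a finite product of algebras
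\[
B'=\bar H\otimes_{R(r)}\Lambda,\qquad \Lambda=R(r)_{\mathfrak p}/\mathfrak p^cR(r)_{\mathfrak p},
\]
with $\mathfrak p$ prime. The artinian local ring $\Lambda$ has a coefficient field $L'\supseteq Q$. Over it, $B'$ is a finite dimensional graded Jordan algebra. It is spanned over $\Lambda$ by an image of $(F_Q/I)(r)$, so it satisfies $I$. Conversely, an element of $F_Q(r)$ vanishing on all the $B'$ is zero in $\bar H$, and lies in $I$. Since $F_Q/I$ has height at most $r$, the common identities of the $B'$ in $F_Q$ are exactly $I$.

We check that each $B'$ is subordinate. Choose admissible forms $(B_j)_{E_j}$ on which $\tau$ takes values in $E_j$, and put
\begin{equation}
\label{OP}
O=\prod_j E_j[\xi],\qquad P=\prod_j (B_j)_{E_j}\otimes_{E_j}E_j[\xi].
\end{equation}
The algebra $P$ is admissible. Take finitely many traces of monomials that generate $R(r)$, and let $R_1\subseteq O(r)$ be the $D$-algebra they generate. Take finitely many monomials that generate the module $H(r)$, and let $H_1\subseteq P(r)$ be their $R_1$-span. After shrinking $D$, the module $H_1$ is closed under multiplication. By Lemma~\ref{hr} we may also assume that $H_1\otimes K$ embeds in $P\otimes K$ for all $K$. So $H_1$ is admissible.

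Choose a finitely generated $D$-algebra $E'\subseteq L'$ such that the $E'$-span $\Lambda_1$ of a basis of $\Lambda$ is a ring containing the image of $R_1$. The image of $H_1\otimes_D\Lambda_1$ in $B'$ is admissible. It is spanned over $E'$ by finitely many homogeneous elements, which span $B'$ over $L'$. After enlarging $E'$ it is the span of a basis of $B'$. Hence $B'$ is subordinate. It remains to pass to the algebraic closure of $L'$ and to apply Corollary~\ref{basic}~(a).
\epr

Lemmas~\ref{absorb} and \ref{represent}, together with Corollary~\ref{basic}~(b), give the inductive step we shall need.

\begin{corollary}
\label{step}
Let $\mu$ be large and $W=W(m,s,\mu)$. Then $(T+W)/T$ is an $R$-module, and $T+W=T(\B')$ for a basic family $\B'$ all of whose types are less than $(m,s)$.
\end{corollary}

\section{Straightening}
Take commuting variables $\eta_{ij}$, $1\le i\le r$, $j\ge 1$, with linear substitutions acting on the second index. For a partition $\lambda$ with at most $r$ parts, consider the products of minors of $(\eta_{ij})$ having, for each column of $\lambda$ of length $k$, one minor on the first $k$ rows. Let $\nabla_\lambda$ be their $D$-span, and let $v_\lambda$ be the product of leading principal minors in it. Clearly $\nabla_\lambda\nabla_\nu=\nabla_{\lambda+\nu}$.

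We use the following facts \cite[Chapter 8]{fulton}. The module $\nabla_\lambda$ is free, and $\nabla_\lambda\otimes K$ embeds in $K[\eta_{ij}]$. It is the quotient of a tensor product of exterior powers, one for each column, by the exchange relations, and each of these relations involves only two columns. Over $Q$ it is irreducible with highest weight vector $v_\lambda$. Also over $Q$, the constituents of $\nabla_\lambda\otimes\nabla_\nu$, apart from one copy of $\nabla_{\lambda+\nu}$, are strictly below $\lambda+\nu$ in the dominance order. The additive function $\omega(\lambda)=\sum i\lambda_i$ strictly increases as one goes down in this order.

\begin{proposition}
\label{straight}
Let $C$ be a T-module over $Q$, given by a surjection $\pi\colon\Phi_Q\to C$. Suppose $C$ is a multigraded commutative associative unital algebra on which substitutions act by endomorphisms. Assume that $C$ has height at most $r$, that $C(r)$ is finitely generated, and that $\Phi$ has exactly one generator of degree $0$, mapped to $1$. Put $C_D=\pi(\Phi_D)$. After shrinking $D$ the following hold.
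\begin{itemize}
\item[(a)] $\Phi_D\cap\ker\pi=\langle Z\rangle$ for a finite set $Z$ of multilinear elements.
\item[(b)] $C_D$ is a ring, and $C_D(r)$ is a finitely generated $D$-algebra.
\item[(c)] For every $K$, each nonzero element of $C_D\otimes K$ is sent to a nonzero element of $C_D(r)\otimes K$ by some linear substitution.
\end{itemize}
\end{proposition}

\pr
Since $C^+/(C^+)^2$ has height at most $r$, the algebra $C$ is generated in degrees at most some $c\ge 1$. We take $c$ to bound the degrees of the generators of $\Phi$ as well.

The highest weight vectors of $C$ lie in $C(r)$. They span a finitely generated algebra, by the theorem of Hadziev and Grosshans \cite[Theorem 9.4]{grosshans}. Choose generators $h_1,\ldots,h_k$ of it, of nonzero weights $\lambda^1,\ldots,\lambda^k$. Give $y_i$ the weight $\lambda^i$ in $Y=D[y_1,\ldots,y_k]$, and let $\mathfrak a$ be the kernel of $y_i\mapsto h_i$. Fix finitely many weight vectors generating $\mathfrak a$. By Lemma~\ref{hr} we may assume that every $(Y/\mathfrak a)_\lambda$ is projective. Its rank is the multiplicity of $\nabla_\lambda$ in $C$. Choose $n\ge 3c$ that bounds all the numbers $2|\lambda^i|$ and the sizes of the weights of the generators of $\mathfrak a$.

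\medskip

\textit{Claim} 1. After shrinking $D$ there is a finite set $Z\subseteq\Phi_D\cap\ker\pi$ such that $C'=\Phi_D/\langle Z\rangle$ is a commutative associative algebra generated in degrees at most $c$. The map $C'\to C$ is a ring homomorphism, injective in degrees at most $n$.

For each pair of generators of $\Phi$, written in disjoint variables, lift the product of their images to a multilinear element of $\Phi_Q$. After shrinking, this defines a multiplication $*\colon\Phi_D\otimes\Phi_D\to\Phi_D$ that commutes with substitutions. We let the generator of degree 0 act as a unit.

Let $Z_0$ be a finite set spanning the multilinear elements of $\Phi_D\cap\ker\pi$ of degree at most $n$, up to renaming. The commutators and associators of the generators have degree at most $3c$. Hence all commutators and associators of $*$ lie in $\langle Z_0\rangle$. It follows that $\Phi_D*\langle Z_0\rangle$ is a two-sided ideal with commutative associative quotient $C'$. This ideal equals $\langle Z\rangle$, where $Z$ consists of the products of a generator and an element of $Z_0$ in disjoint variables. In degrees at most $n$ we have $C'\otimes Q=C$, and we shrink $D$ to remove the torsion there.

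After shrinking again, all elements of $C'$ of degree $c+1$ lie in $(C'^+)^2$. A monomial of $\Phi$ of degree greater than $c+1$ contains a product of two variables, which we may replace by a new variable. Repeating this, we see that it is an instance of a monomial of degree $c+1$. Since $(C'^+)^2$ is closed under substitutions, the claim follows.

\medskip

There are maps $\iota_i\colon\nabla_{\lambda^i}\otimes Q\to C$, commuting with linear substitutions, with $\iota_i(v_{\lambda^i})=h_i$. Their images generate $C$. By Claim 1 we may assume that the $\iota_i(\nabla_{\lambda^i})$ lie in $C'$ and generate it. Let $C'_{[j]}$ be the span of the products
\begin{equation}
\label{products}
\iota_{i_1}(w_1)\cdots\iota_{i_e}(w_e),\qquad \omega(\lambda^{i_1}+\cdots+\lambda^{i_e})\ge j.
\end{equation}
This is a decreasing multiplicative filtration, finite in each degree. Let $\Gamma$ be the associated graded algebra. The $Q$-span of the image of $C'_{[j]}$ in $C$ is the sum of the isotypic components with $\omega(\lambda)\ge j$. One inclusion follows from the facts on tensor products above. The other holds because every highest weight vector is a polynomial in the $h_i$.

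\medskip

\textit{Claim} 2. After shrinking $D$ there is a surjective homomorphism
\[
\theta\colon\bigoplus_\lambda (Y/\mathfrak a)_\lambda\otimes\nabla_\lambda\to\Gamma
\]
that sends $y_{i_1}\cdots y_{i_e}\otimes w_1\cdots w_e$ to the class of the product (\ref{products}) in the component of index $\omega(\lambda^{i_1}+\cdots+\lambda^{i_e})$.

Consider first the multiplication map $\nabla_{\lambda^i}\otimes\nabla_{\lambda^j}\to\Gamma$. Its degree is at most $n$, where $C'\otimes Q=C$. So over $Q$ it factors through $\nabla_{\lambda^i+\lambda^j}$, and after shrinking it does so over $D$.

Now take any number $e$ of factors, and put $\lambda=\lambda^{i_1}+\cdots+\lambda^{i_e}$. The columns of $\lambda$ are those of the summands. An exchange relation for $\lambda$ involves two columns, hence at most two of the factors. It therefore holds in $\Gamma$, with no further shrinking. Thus the rule above defines a surjective homomorphism from $\bigoplus Y_\lambda\otimes\nabla_\lambda$ onto $\Gamma$.

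Let $g$ be one of the chosen generators of $\mathfrak a$, of weight $\nu$. The element $g\otimes v_\nu$ is mapped to zero. By irreducibility $g\otimes\nabla_\nu$ is mapped to zero over $Q$, and after shrinking also over $D$. Since $\nabla_\nu\nabla_\kappa=\nabla_{\nu+\kappa}$, these finitely many spaces generate the ideal $\bigoplus\mathfrak a_\lambda\otimes\nabla_\lambda$. The claim is proved.

\medskip

\textit{Claim} 3. The maps $\theta$ and $C'\to C_D$ are isomorphisms.

Fix a multidegree, and let $t$ be the dimension of $C$ in it. There the source of $\theta$ is projective of rank $t$. The target has rank at least $t$, because $C'\otimes Q$ maps onto $C$. So $\theta$ is injective, and $C'$ is projective of rank $t$ in this multidegree. Hence $C'$ embeds in $C$.

\medskip

This proves (a) and (b). It also shows that $C_D\otimes K$ has a filtration, finite in each degree, whose factors are direct sums of modules $\nabla_\lambda\otimes K$. The filtration and $\theta$ are compatible with linear substitutions over $D$. This compatibility amounts to polynomial relations in the coefficients of the substitution. As $D$ is an infinite domain, the relations hold identically, and therefore over $K$.

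So it is enough to check (c) for a nonzero $w\in\nabla_\lambda\otimes K\subseteq K[\eta_{ij}]$. Choose a matrix $(a_{ij})$ over $K$ at which $w$ does not vanish. The substitution $x_j\mapsto\sum_{i\le r}a_{ij}x_i$ turns $w$ into a polynomial in the $\eta_{ij}$, $j\le r$, which does not vanish at the unit matrix.
\epr

\section{Finite bases}
We now put the layers together.

\begin{proposition}
\label{induction}
Let $\B$ be a family. After shrinking $D$ there is a finite set $\Sigma\subseteq F_D$ of multilinear polynomials such that $\langle\Sigma\rangle_Q=T(\B)$, and $T(A_K)\subseteq\langle\Sigma\rangle_K$ for every $K$.
\end{proposition}

\pr
We may assume that $\B$ is basic, and we use induction on its largest type $(m,s)$. For the empty family take $\Sigma=\{x_1\}$. Otherwise keep the notation of Section 2 and of Corollary~\ref{step}, and put $M=(T+W)/T$.

By induction there is a finite set $\Sigma'$ with $\langle\Sigma'\rangle_Q=T+W$ and $T(A_K)\subseteq\langle\Sigma'\rangle_K$ for all $K$. Let $\varphi\colon\Psi\to F$ send the generators of a free T-module to the elements of $\Sigma'$. Then $\Psi_Q$ maps onto $M$. By Lemma~\ref{traces}~(a), the free T-module $\Psi'=\bigoplus_{k\le 2m}F^{\otimes k}$ maps onto $R$ over $Q$.

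Make $C=R\oplus M$ a commutative associative algebra by declaring the product of two elements of $M$ to be zero. It has height at most $r$, and $C(r)$ is finitely generated by Lemma~\ref{traces}~(b). Apply Proposition~\ref{straight} with $\Phi=\Psi'\oplus\Psi$. The kernel of $\pi$ splits accordingly. So the kernel of $\Psi_D\to M$ equals $\langle Z\rangle$ for a finite set $Z$. Put $\Sigma=\varphi(Z)$. Since $T\subseteq\varphi(\Psi_Q)$, we have $\langle\Sigma\rangle_Q=T$.

Take $O$ and $P$ as in (\ref{OP}), and make $O\oplus P$ a ring in the same way as $C$. It contains $C_D$. Both $C_D(r)$ and $(O\oplus P)(r)$ are finitely generated $D$-algebras. By Lemma~\ref{hr} we may assume that
\begin{equation}
\label{embed}
C_D\otimes K\to (O\oplus P)\otimes K
\end{equation}
is injective on $C_D(r)\otimes K$ for every $K$. The kernel of (\ref{embed}) is closed under linear substitutions. By Proposition~\ref{straight}~(c) it is zero.

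Let $f\in T(A_K)$. By the choice of $\Sigma'$ we have $f=\varphi(v)$ for some $v\in\Psi_K$. The image of $v$ in $P\otimes K$ is a value of $f$, and it is zero because $P$ is admissible. Since (\ref{embed}) is injective, $v\in\langle Z\rangle_K$. Hence $f\in\langle\Sigma\rangle_K$.
\epr

\begin{theorem}
\label{generic}
Let $D$ be a noetherian domain of characteristic $0$ containing $1/2$. Let $A$ be a $G$-graded Jordan $D$-algebra whose components are free of finite rank. There are a nonzero $a\in D$ and a finite set $\Sigma$ of multilinear graded identities of $A$ with the following property. For every homomorphism from $D[1/a]$ to an infinite field $K$, the instances of $\Sigma$ span $T(A_K)$. In particular $\Sigma$ is a basis of the graded identities of $A_K$.
\end{theorem}

\pr
We may assume $A\ne 0$. Apply Proposition~\ref{induction} to the family consisting of $A\otimes\bar Q$, and clear the denominators in $\Sigma$. The polynomials of $\Sigma$ vanish on $A\subseteq A_Q$. They are multilinear, so they vanish on $A_K$. Thus $\langle\Sigma\rangle_K\subseteq T(A_K)$, and the proposition gives the reverse inclusion.
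\epr

\begin{theorem}
\label{main}
For every finite group $G$ and every $d$ there are integers $p_0$ and $n_0$ with the following property. Let $K$ be an infinite field of characteristic $0$ or $p>p_0$, and let $J$ be a $G$-graded Jordan algebra of dimension $d$ over $K$. Then the graded identities of $J$ follow from its multilinear graded identities of degree at most $n_0$. In particular they have a finite basis.
\end{theorem}

\pr
There are finitely many choices for the dimensions of the homogeneous components, so we fix one. Adjoin indeterminate structure constants to $\mathbb{Z}[1/2]$. Let $D_0$ be the quotient by the coefficients of the commutative and the Jordan identities, evaluated on generic elements. Every $J$ under consideration is obtained from the universal algebra over $D_0$ by a homomorphism $D_0\to K$.

Call an ideal $\mathfrak p$ of $D_0$ \textsl{good} if suitable $p_0$ and $n_0$ exist for the homomorphisms that kill $\mathfrak p$. If the zero ideal is not good, take a maximal one among the ideals that are not good. It is prime, since a homomorphism that kills an ideal kills one of the finitely many minimal primes over it. If $D_0/\mathfrak p$ has characteristic $p>0$, then $\mathfrak p$ is good with $p_0=p$. Otherwise Theorem~\ref{generic} for $D=D_0/\mathfrak p$ deals with all homomorphisms that do not kill a certain $a\notin\mathfrak p$. The remaining ones kill the good ideal $\mathfrak p+(a)$. In both cases $\mathfrak p$ is good, a contradiction.
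\epr

\begin{corollary}
\label{simple}
Let $A$ be one of the following Jordan algebras over $\mathbb{Z}[1/2]$: the symmetric matrices of order $n$, all matrices of order $n$, the matrices of order $2n$ fixed by the symplectic involution, or the split Albert algebra. Give $A$ any $G$-grading, possibly trivial. There is a finite set of primes such that, for all infinite fields $K$ whose characteristic is outside this set:

1. one and the same finite set of multilinear polynomials with integer coefficients is a basis of $T(A_K)$;

2. the multihomogeneous components of $F_K/T(A_K)$ have the same dimensions as over $\mathbb{Q}$.
\end{corollary}

\pr
The first assertion is Theorem~\ref{generic}. In a fixed multidegree, $\langle\Sigma\rangle_K$ is the image of a matrix over $\mathbb{Z}[1/2]$, so its dimension is at most that over $\mathbb{Q}$. The space $T(A_K)$ is the kernel of another such matrix, so its dimension is at least that over $\mathbb{Q}$. The two spaces coincide, which gives the second assertion.
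\epr

Identities over an infinite field are preserved by field extensions. Hence the ungraded case of the corollary covers all finite dimensional central simple Jordan algebras of degree at least three.

In characteristic 0 the same lemmas handle all subvarieties.

\begin{theorem}
\label{specht}
Let $A$ be a finite dimensional $G$-graded Jordan algebra over a field of characteristic $0$. Then every T-ideal containing $T(A)$ has a finite basis.
\end{theorem}

\pr
Take $D=Q$ to be the base field. We show that, for every basic family $\B$, every T-ideal $I\supseteq T=T(\B)$ has the form $\langle\Sigma\rangle$ with $\Sigma$ finite. This is clear for the empty family, and we use induction on the largest type $(m,s)$.

Let $\mu$ be large for $\B$, and let $I_0$ be the T-ideal spanned by the instances of the $(m,s,\mu)$-polynomials that lie in $I$. By Lemmas~\ref{absorb} and \ref{represent}, $T+I_0=T(\B_0)$ for a basic family $\B_0$. Its types are at most $(m,s)$, because $W(m,s+1,\mu)\subseteq T$. Take $\mu'\ge\mu$ large for $\B_0$, and put $W'=W(m,s,\mu')$.

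We claim that $I\cap W'\subseteq T+I_0$. Otherwise some multilinear $f\in I\cap W'$ is not an identity of some $B\in\B_0$. By Lemma~\ref{absorb}~(a), the algebra $B$ has type $(m,s)$ and $f$ vanishes on its descendants. Lemma~\ref{link} then gives an $(m,s,\mu)$-polynomial in $I$ that does not vanish on $B$. But this polynomial lies in $I_0$, a contradiction.

By Corollary~\ref{step} and induction, $I+W'=\langle\Sigma_1\rangle+W'$ for a finite set $\Sigma_1$, which we may choose inside $I$. The claim gives $I=\langle\Sigma_1\rangle+T(\B_0)$. It remains to apply Proposition~\ref{induction} to $\B_0$.
\epr

We close with two remarks on the hypotheses of Theorem~\ref{main}.

\begin{remark}
\normalfont
The bound $p_0$ must grow with $d$. Let $K$ have characteristic $p>2$, and let $J$ be the maximal ideal of $K[t_1,\ldots,t_p]/(t_1^2,\ldots,t_p^2)$. It satisfies $x^p=0$. Its multilinear identities follow from commutativity, associativity and $x_1\cdots x_{p+1}=0$. These hold in $tK[t]/(t^{p+1})$, where $x^p=0$ fails.
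\end{remark}

\begin{remark}
\normalfont
For Lie algebras the bound $n_0$ does not exist, already in dimension 10. Let $K$ have characteristic $p>2$, and let $(\ ,\ )$ be the trace form of $sl_2$. For a commutative algebra $\Lambda$, let $\mathfrak g(\Lambda)$ be the central extension of $sl_2\otimes\Lambda$ by $\Omega^1_\Lambda/d\Lambda$ with cocycle $(X,dY)$, see \cite{kassel}. The algebra $B=\mathfrak g(K[u,v]/(u,v)^2)$ has dimension 10.

Let $\Lambda$ be the ring of coordinates of generic elements of $sl_2$. An identity $f$ of $sl_2$, evaluated on these elements in $\mathfrak g(\Lambda)$, gives a class $\omega_f\in\Omega^1_\Lambda/d\Lambda$. A homomorphism $\Lambda\to K[u,v]/(u,v)^2$ is a point with two tangent vectors, so $f$ is an identity of $B$ exactly when $d\omega_f=0$. For multilinear $f$ this forces $\omega_f=0$, by contraction with the Euler field of one variable. Thus $\mathfrak g(\Lambda)$ satisfies all multilinear identities of $B$.

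The operator $(\operatorname{ad}w)^2$ acts on $w^\perp$ as the scalar $\kappa(w)=2(w,w)$. Put
\[
X=[z,x],\qquad U=(\operatorname{ad}z)^{2p-4}[z,X],\qquad V=(\operatorname{ad}X)^{2p-2}[z,X].
\]
Then $f=[U,(\operatorname{ad}z)^2V]-[(\operatorname{ad}z)^2U,V]$ is an identity of $sl_2$, and
\[
\omega_f=(U,V)\,d\kappa(z)=-\tfrac12\,\kappa(X)^p\kappa(z)^{p-1}d\kappa(z).
\]
This form is closed. It is not exact, since the Cartier operator sends it to a nonzero multiple of $\kappa(X)\,d\kappa(z)$. So $f$ is an identity of $B$ that follows neither from its multilinear identities nor from its identities of degree less than $p$.
\end{remark}

\end{document}
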